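\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\MWM}{MWM}
\DeclareMathOperator{\MST}{MST}
\DeclareMathOperator{\TSP}{TSP}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\net}{net}

\title{Approximation Schemes for Diversity Maximization in Doubling Metrics:\\ Matching, Pseudoforest, Trees and Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diversity maximization asks for $k$ points of a metric space on which a given minimum structure, such as a spanning tree, a tour or a perfect matching, is as expensive as possible. We give deterministic polynomial-time approximation schemes for remote-tree, remote-cycle, remote-matching and remote-pseudoforest in every metric of bounded doubling dimension. Only constant factors were known for these problems, even in the Euclidean plane. The schemes work for every $k$, extend to $t$ trees or $t$ cycles for fixed $t$, and can enforce exact quotas on a fixed number of groups. Together with earlier work, this shows that nine of the ten measures of Chandra and Halld\'orsson have an approximation scheme in doubling metrics. The tenth, remote-edge, has none unless $\mathrm P=\mathrm{NP}$.

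The main tool is a structure theorem. Every doubling metric $L$ carries a single graph of \emph{constant} treewidth that preserves the tree, tour and matching costs of \emph{all} subsets of $L$, up to an additive error of $\eps\cdot\MST(L)$.
\end{abstract}

\section{Introduction}

Summarization, search and recommendation systems often need a small sample of a data set whose members are far from one another. The usual model is a set $X$ of $n$ points with a metric $\rho$, from which we select $k$ points to maximize a measure of diversity. Chandra and Halld\'orsson~\cite{CH01} organized the distance-based measures into the ten problems of Table~\ref{tab:main}. In general metrics all ten now have constant-factor approximations. The last two cases were remote-pseudoforest, solved by Bhaskara et al.~\cite{BGMS16}, and remote-matching, solved by Mahabadi and Narayanan~\cite{MN23}. Ahadi et al.~\cite{AAAT26} recently lowered the factor for matching to $4$, and to at most $7/2$ when $k\le 6n/7$. Near-optimal solutions are out of reach in this generality, since beating the factor $2$ is NP-hard for trees, cycles and matchings~\cite{HIKT99}.

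This hardness does not apply to data of low intrinsic dimension, which has been studied since the problems were introduced. In 1995, Halld\'orsson, Iwano, Katoh and Tokuyama~\cite{HIKT99} gave factors $4$ for remote-tree and $3$ for remote-cycle, and improved the first to $2.252$ in the Euclidean plane. To our knowledge these ratios have not been improved. In metrics of bounded doubling dimension, Ceccarello et al.~\cite{CPPU17} built $(1+\eps)$-approximate coresets for both problems. Extracting a near-optimal solution from such a coreset, however, takes time exponential in $k$ by the known methods. Cevallos, Eisenbrand and Morell~\cite{CEM18} gave a polynomial-time approximation scheme (PTAS) in doubling metrics for remote-clique, remote-star and remote-bipartition. They point out that the property behind their algorithm fails for remote-tree and remote-cycle.

\begin{question}\label{q:main}
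Which diversity measures have a PTAS in low-dimensional spaces? In particular, is there one for remote-tree, remote-cycle, remote-matching or remote-pseudoforest in the plane?
\end{question}

We answer the question for every remaining measure in the table.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Problem & Quantity to maximize & Previously & This paper\\ \hline
Remote-tree & minimum spanning tree & $4$; $2.252$ in $\mathbb R^2$ \cite{HIKT99} & $1+\eps$\\
Remote-cycle & shortest tour & $3$ \cite{HIKT99} & $1+\eps$\\
Remote $t$-trees & cheapest cover by $t$ trees & $O(1)$ \cite{CH01} & $1+\eps$ (fixed $t$)\\
Remote $t$-cycles & cheapest cover by $t$ tours & $O(1)$ \cite{CH01} & $1+\eps$ (fixed $t$)\\
Remote-matching & minimum perfect matching & $4$ \cite{AAAT26} & $1+\eps$\\
Remote-pseudoforest & nearest-neighbor distance sum & $O(1)$ \cite{BGMS16,MN23} & $1+\eps$\\ \hline
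Remote-clique & sum of all distances & $1+\eps$ \cite{CEM18} & \\
Remote-star & cheapest spanning star & $1+\eps$ \cite{CEM18} & \\
Remote-bipartition & cheapest bisection & $1+\eps$ \cite{CEM18} & \\
Remote-edge & smallest distance & $2$; no PTAS & \\ \hline
\end{tabular}
\caption{Polynomial-time approximation factors in metrics of bounded doubling dimension, with $k$ part of the input.}
\label{tab:main}
\end{table}

\subsection{Our Results}

Our results hold under fairness constraints, which have received much recent attention~\cite{CPP20,MT23,MNS26}. The data set is partitioned into groups $X_1,\dots,X_m$, and a set is \emph{feasible} if it has exactly $k_g$ points in each $X_g$. The ordinary problem is the case $m=1$.

\begin{theorem}[Matching, Trees and Cycles]\label{thm:main}
Fix $d,m,t\ge1$ and $\eps>0$. In metrics of doubling dimension at most $d$, with arbitrary quotas on $m$ groups, each of remote-matching, remote $t$-trees and remote $t$-cycles has a deterministic polynomial-time $(1+\eps)$-approximation algorithm.
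\end{theorem}

\begin{theorem}[Pseudoforest]\label{thm:pf}
The same holds for remote-pseudoforest.
\end{theorem}

Some restriction on $t$ is needed. For $t=k-1$ the tree and cycle problems become remote-edge, which has no PTAS in the plane unless $\mathrm P=\mathrm{NP}$. Appendix~\ref{app:edge} recalls the standard reduction.

The difficulty in Theorem~\ref{thm:main} is that the objective is a maximum of minima. The geometric schemes for minimization~\cite{Aro98,Tal04,BGK16} randomly simplify the metric so that any \emph{fixed} solution becomes only slightly more expensive in expectation. An algorithm that maximizes over the simplified metric may select exactly the sets whose cost was inflated. We therefore need a simplification that is accurate for all subsets at once. For a graph $H$ with edge lengths, let $f^H$ denote the cost $f$ measured in the shortest-path metric of $H$.

\begin{theorem}[Constant Treewidth]\label{thm:structure}
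Fix $d$ and $\eps\in(0,1)$. Given a finite metric $(L,\rho)$ of doubling dimension at most $d$, we can compute in polynomial time a connected graph $H$ on $L$, with edge lengths given by $\rho$, whose treewidth is bounded in terms of $d$ and $\eps$, and which has the following property. Let $f$ be the matching cost, or the $t$-tree or $t$-cycle cost for any $t$. Then every multiset $S$ of points of $L$ (of even size, for matching) satisfies
\[ f(S)\le f^H(S)\le f(S)+\eps\cdot\MST(L). \]
\end{theorem}

The schemes also combine with composable coresets~\cite{IMMM14}, through the construction of~\cite{CPPU17}.

\begin{corollary}[Composable Coresets]\label{cor:coreset}
Let $m=1$, and consider any of the measures in Theorems~\ref{thm:main} and~\ref{thm:pf}. If $X$ is split into parts, each part can be reduced independently to $O(k^2)$ points, so that a $(1+\eps)$-approximate solution for $X$ can be computed in polynomial time from the retained points. A part of size $n$ is processed in time $O(nk)$. The constants depend on $d$, $t$ and $\eps$.
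\end{corollary}

The exponent of the running time in Theorem~\ref{thm:main} depends on $d,m,t$ and $\eps$, and we have not tried to make it small. We leave open whether it can be made independent of $\eps$. We do not address the complexity of computing an exact optimum in the plane.

\section{Preliminaries}

\subsection{Definitions and Notation}

Distances are rational and are given explicitly. Euclidean inputs can first be replaced by a rational metric within a factor $1+\eps$. Distinct data points may be at distance zero, in which case they share a \emph{location}. We write $B(x,r)$ for a closed ball and $w(J)$ for the total length of a multiset $J$ of edges. From now on $O(\cdot)$ hides constants depending on $d,m,t$, and subscripts indicate further dependence. We assume that $\eps$ is sufficiently small, and it suffices to prove ratios of the form $1+O(\eps)$.

A metric has \emph{doubling dimension} at most $d$ if every ball is covered by $2^d$ balls of half the radius. We use only the following \emph{packing bound}, which passes to subsets: for $R\ge r$, a ball of radius $R$ contains at most $(4R/r)^d$ points at pairwise distances greater than $r$.

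\paragraph{Costs and diversity measures.}
Let $\MWM(S)$, $\MST(S)$ and $\TSP(S)$ be the least weight of a perfect matching, a spanning tree and a tour of $S$. Let $\MST_t(S)$ and $\TSP_t(S)$ be the least total tree or tour cost over partitions of $S$ into at most $t$ parts. Finally, let $\PF(S)=\sum_{x\in S}\rho(x,S\setminus\{x\})$. We assume that $k=\sum_g k_g$ is at least $2$, and that it is even in the case of matching. For the measure $f$ under discussion, $\OPT$ is the maximum of $f$ over feasible sets. An $\alpha$-approximation is a feasible set of value at least $\OPT/\alpha$.

\subsection{The GMM Algorithm and Nets}

The GMM algorithm~\cite{Gon85} lists the points of a set $Q$, each time taking an unlisted point farthest from those already listed. If every point of $Q$ is within distance $r$ of a prefix of the list, and $r$ is least with this property, we call $r$ the \emph{covering radius} of the prefix. The points of a prefix are at pairwise distances at least its covering radius.

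Let $\net_r(Q)$ be the shortest prefix with covering radius at most $r$. Its points are at pairwise distances greater than $r$, and $\net_{r'}(Q)\subseteq\net_r(Q)$ for $r'\ge r$.

\subsection{Trees and Matchings}

We use the following classical facts without further comment. If a connected graph $K$ contains a set $Q$, then $\MST(Q)\le\TSP(Q)\le2w(K)$. A \emph{$T$-join} is a multiset of edges whose odd-degree vertices form the set $T$. It contains edge-disjoint paths that pair up $T$, so $\MWM(T)$ is the least weight of a $T$-join. A graph contains a $T$-join whenever each of its components has an even number of points of $T$. The matching cost of a multiset depends only on which locations occur an odd number of times, and $\MWM(A\triangle B)\le\MWM(A)+\MWM(B)$.

Let $c_r(S)$ be the number of components of the graph on $S$ that joins all pairs at distance at most $r$. Kruskal's algorithm, stopped at $t$ components, uses $(c_r(S)-t)_+$ edges longer than $r$. Hence
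\begin{equation}\label{eq:kruskal}
\MST_t(S)=\int_0^\infty (c_r(S)-t)_+\,dr.
\end{equation}

\begin{proposition}\label{prop:move}
Let $f\in\{\MWM,\MST_t,\TSP_t\}$. If $S'$ arises from $S$ by moving the points through a total distance $\Delta$, then $f(S')\le(1+2\eps)f(S)+O(\Delta/\eps)$.
\end{proposition}

\begin{proof}
Matchings and tours have degree at most two, so their cost rises by at most $2\Delta$. For trees, let $p(r)$ be the number of points that move farther than $\eps r$, and let $S_r\subseteq S$ consist of the other points. Then $c_{(1+2\eps)r}(S')\le c_r(S_r)+p(r)$. By the packing bound, adding a point to a set merges at most $4^d$ components, so $c_r(S_r)\le c_r(S)+4^dp(r)$. Now apply~\eqref{eq:kruskal} and $\int p(r)\,dr=\Delta/\eps$.
\end{proof}

The next statement is the random-subset argument of~\cite{MN23}.

\begin{proposition}\label{prop:parity}
Every set $Y$ has an even subset $T$ with $\MWM(T)\ge\MST(Y)/4$.
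\end{proposition}

\begin{proof}
Let $T$ be a uniformly random even subset. If $c_r(Y)\ge2$, each of the $c_r(Y)$ components meets $T$ in an odd set with probability $1/2$. A perfect matching of $T$ leaves each such component by an edge longer than $r$. So the optimal matching has at least $(c_r(Y)-1)/4$ edges longer than $r$ in expectation. Integrate over $r$.
\end{proof}

\section{A Graph of Constant Treewidth}\label{sec:structure}

In this section we prove Theorem~\ref{thm:structure}. We give an overview, then the construction, and then its analysis.

\subsection{Technical Overview}

\begin{definition}
A set $P$ is \emph{$q$-sparse} if $\MST(Q)\le q\cdot\diam(Q)$ for every $Q\subseteq P$.
\end{definition}

Sparse sets are the easy case, because all their distances can be preserved. Recall that a \emph{$(1+\eta)$-spanner} is a graph, with edge lengths given by $\rho$, whose shortest-path distances are at most $(1+\eta)\rho$.

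\begin{lemma}\label{lem:spanner}
For $\eta\in(0,1)$, a $q$-sparse set has a $(1+\eta)$-spanner of treewidth $O_{q,\eta}(1)$, which can be computed in polynomial time.
\end{lemma}

We defer the proof to Section~\ref{sec:spanner}. A general set is cut into sparse pieces by sweeping the scales upward and removing a ball as soon as it becomes dense. The center of the ball stays behind and is the only link between the piece and the rest, so gluing the pieces does not increase the treewidth. Removing dense balls is an idea of Bartal, Gottlieb and Krauthgamer~\cite{BGK16}, also used by Gottlieb~\cite{Got15}. The plan of simplifying one light graph, instead of one solution, goes back to Rao and Smith~\cite{RS98} and to Klein~\cite{Kle08}.

Close pairs on opposite sides of a cut become far apart in $H$. We choose each cut so that \emph{any} collection of such pairs can be reconnected cheaply as a whole. At scale $D$ the price is a small fraction of the pairs' own length, plus a small fraction of $qD$. The removed ball has a spanning tree of weight about $qD$, which pays for the second term.

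\subsection{Algorithm Description and Pseudocode}

Scale $L$ so that all distances between distinct points exceed $1$, and let $N_j=\net_{2^j}(L)$. Set $M=\lceil1300/\eps\rceil$ and $\eta=1/M$. Two more constants, $\delta\le\eta$ and $q\ge1$, are fixed in Lemma~\ref{lem:patch}; they depend only on $d$ and $M$.

Algorithm~\ref{alg:carve} maintains a set $V$ of remaining points. To cut around a center $c$ at scale $D$, it computes $Y_i=\net_{2^i}(V\cap B(c,4D))$ and minimizes
\[
\beta(R)=\sum_{i\in\mathbb Z:\ \eta/4\le2^i\le\delta D}2^i\cdot\bigl|\{y\in Y_i:\ |\rho(c,y)-R|\le5M2^i\}\bigr|.
\]
This is a step function with polynomially many steps, so the algorithm runs in polynomial time.

\begin{algorithm}[ht]
\caption{\textsc{Carve}: a graph of constant treewidth on $L$}\label{alg:carve}
\begin{algorithmic}[1]
\STATE $V\leftarrow L$.
\FOR{phase $j=1$ to $\lceil\log_2\diam(L)\rceil$, with $D=2^j$,}
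  \FOR{each $c\in N_j$}
    \IF{$\MST\bigl((V\setminus N_j)\cap B(c,2D)\bigr)>qD$}
      \STATE Choose $R\in[2D,3D]$ minimizing $\beta(R)$.
      \STATE Create the piece $P=\{c\}\cup\bigl((V\setminus N_j)\cap B(c,R)\bigr)$.
      \STATE $V\leftarrow V\setminus(P\setminus\{c\})$.
    \ENDIF
  \ENDFOR
\ENDFOR
\STATE Create the final piece $V$.
\STATE \textbf{Return} the union $H$ of the $(1+\eta)$-spanners of the pieces given by Lemma~\ref{lem:spanner}.
\end{algorithmic}
\end{algorithm}

We call the creation of a non-final piece a \emph{step}. Since the nets are nested, no point of $N_j$ leaves $V$ before phase $j$ is over.

\subsection{Analysis}

\begin{lemma}\label{lem:sparse}
During phase $j$, every $Q\subseteq V$ of diameter at most $8\cdot2^j$ has $\MST(Q)=O(q)\diam(Q)$. Every piece is $O(q)$-sparse.
\end{lemma}

\begin{proof}
Let $|Q|\ge2$ and $i=\lceil\log_2\diam(Q)\rceil\ge1$. Suppose first that phase $i$ is over. Some $c\in N_i$ has $Q\subseteq B(c,2\cdot2^i)$, and $Q$ contains at most one point of $N_i$. The points of $Q\setminus N_i$ survived, so no piece was created at $c$ in phase $i$. They therefore belong to a set with a spanning tree of weight at most $q2^i$. This gives $\MST(Q)\le2q2^i+2^i\le6q\diam(Q)$.

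Otherwise $2^{j-1}<\diam(Q)\le8\cdot2^j$. Split $Q$ into $O(1)$ sets of diameter at most $2^{j-1}$, apply the first case to each, and join them by $O(1)$ edges.

A piece created in phase $j$ has diameter at most $6\cdot2^j$, so it is $O(q)$-sparse. Subsets of the final piece fall under the first case.
\end{proof}

A non-final piece meets the union of the later pieces only in its center. So $H$ is obtained by repeatedly gluing graphs at a single vertex. By Lemmas~\ref{lem:spanner} and~\ref{lem:sparse}, it is connected and has treewidth $O_\eps(1)$.

At a given step, call a pair $uv$ \emph{crossing} if $u\in P\setminus\{c\}$ and $v\in V\setminus P$. The next lemma holds for all collections of crossing pairs, with the same radius $R$.

\begin{lemma}\label{lem:patch}
The constants $\delta$ and $q$ can be chosen so that the following holds at every step. Let $E$ be a multiset of crossing pairs, each of length at most $MD$. Let $U$ consist of $c$ and any of the endpoints of $E$. Then
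\[ \MST(U)\le2\eta\,w(E)+\eta qD. \]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sparse}, $|Y_i|\le1+\MST(Y_i)/2^i=O(qD/2^i)$ for each index $i$ in the definition of $\beta$. For uniformly random $R\in[2D,3D]$, a point of $Y_i$ is counted with probability at most $10M2^i/D$. The chosen radius therefore satisfies
\[ \beta(R)\le\sum_{2^i\le\delta D}O(Mq2^i)=O(M\delta qD). \]

We now bound $\MST(U)$ using~\eqref{eq:kruskal}. Since $U\subseteq B(c,(M+3)D)$, the packing bound shows that the range $r\ge\delta D$ contributes $O_{M,\delta}(D)$. For $r<\delta D$, pick one point from each of the $c_r(U)$ components. These points are at pairwise distances greater than $r$. Apart from $c$, each is of one of three kinds.
\begin{enumerate}
\item It is an endpoint of a pair in $E$ longer than $Mr$. The number of these points integrates to at most $2w(E)/M$.
\item It is an endpoint of a crossing pair $uv$ of length at most $Mr$ with $v\in B(c,R)$. Then $v$ is one of the $O(1)$ points of $N_j\cap B(c,3D)$, so there are $O_M(1)$ points of this kind.
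\item It is an endpoint of a crossing pair $uv$ of length at most $Mr$ with $\rho(c,u)\le R<\rho(c,v)$. This requires $r>\eta$, and the point lies in $B(c,4D)$ because $Mr\le D$. Let $2^{i+1}\le r<2^{i+2}$, so that $\eta/4\le2^i\le\delta D$. Send each such point to its nearest point $y\in Y_i$. This map is injective, and $|\rho(c,y)-R|\le Mr+2^i\le5M2^i$. So the number of these points integrates to at most $2\beta(R)$.
\end{enumerate}
Altogether $\MST(U)\le2\eta\,w(E)+O(M\delta qD)+O_{M,\delta}(D)$. Choose $\delta$ to make the second term at most $\eta qD/2$, and then $q$ to do the same for the third.
\end{proof}

\begin{lemma}[Rerouting]\label{lem:reroute}
For every multiset $J$ of pairs of points of $L$, there is a subgraph $K$ of $H$ with
\[ w(K)\le128\eta\bigl(w(J)+\MST(L)\bigr) \]
such that each $uv\in J$ either satisfies $d_H(u,v)\le(1+50\eta)\rho(u,v)$ or has both ends in one component of $K$.
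\end{lemma}

\begin{proof}
We follow the algorithm while maintaining a multiset of \emph{active} edges on $V$, initially $J$. Along the way we \emph{settle} pairs whose two points lie in a common piece. At a step with piece $P$, center $c$ and scale $D$, we do the following.
\begin{itemize}
\item An active edge with both ends in $P$ is settled and stops being active.
\item If an active crossing edge $uv$ is longer than $MD$, we \emph{move} its end $u$ to $c$. The pair $uc$ is settled, and the edge stays active as $cv$.
\item The other active crossing edges are \emph{cut} and stop being active. We create a minimum spanning tree on $c$ and their ends inside $P$, and settle its edges. We also create a minimum spanning tree on $c$ and their ends outside $P$, and make its edges active. The edges of both trees are called \emph{patch edges}.
\end{itemize}
The edges that are still active at the end are settled in the final piece.

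\emph{Movement.} Consider an edge of $J$ or a patch edge, of initial length $\ell$, whose ends move a total distance $\mu>0$. A move in phase $i$ has length at most $3\cdot2^i$ and ends in $N_i$, so each end moves at most once per phase. If the last move is in phase $j$, then $\mu\le12\cdot2^j$ and $M2^j<\ell+\mu$. Hence $\mu\le24\eta\ell$. It follows that the edge never has length above $2\ell$. The pairs settled on its behalf have total length at most $\ell+2\mu\le(1+48\eta)\ell\le2\ell$.

\emph{Patches.} Let $\Pi$ be the total initial length of the patch edges, and let $\Lambda$ be the sum of $qD$ over all steps. Each edge is cut at most once. Applying Lemma~\ref{lem:patch} twice per step gives $\Pi\le8\eta(w(J)+\Pi)+2\eta\Lambda$, and so
\begin{equation}\label{eq:patches}
\Pi\le16\eta\,w(J)+4\eta\Lambda.
\end{equation}

The number $\Lambda$ does not depend on $J$. To bound it, run the process with $J$ a minimum spanning tree of $L$. We claim that the active edges always connect $V$, and that the pairs settled at a step connect its piece $P$. Indeed, follow an active path from any point toward $c$, up to the first crossing edge if there is one. After the step, the outer end of that edge is joined to $c$ by active edges, and its inner end is joined to $c$ by pairs settled inside $P$. This proves the claim. Since $P$ contains the set tested by the algorithm, $\MST(P)>qD/2$. Summing over the steps and using~\eqref{eq:patches},
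\[ \Lambda/2\le2(\MST(L)+\Pi)\le(2+32\eta)\MST(L)+8\eta\Lambda. \]
Thus $\Lambda\le8\MST(L)$. For an arbitrary $J$, \eqref{eq:patches} now gives $\Pi\le16\eta\,w(J)+32\eta\MST(L)$.

\emph{The subgraph $K$.} Each settled pair is joined by a path in the spanner of its piece that is longer by a factor of at most $1+\eta$. If $uv\in J$ is never cut, its settled pairs form a walk from $u$ to $v$, and so
\[ d_H(u,v)\le(1+\eta)(1+48\eta)\rho(u,v)\le(1+50\eta)\rho(u,v). \]
Let $K$ be the union of the spanner paths for all pairs settled on behalf of patch edges and of cut edges of $J$. For the latter, the only settled pairs are the moves. So $w(K)\le(1+\eta)(2\Pi+24\eta\,w(J))$, which is within the stated bound.

Finally, $K$ connects the initial ends of every patch edge and of every cut edge of $J$. We prove this by backward induction on the time at which the edge is created. The moves connect the initial ends of the edge to its last ends. The last ends are either settled as a pair, or they are cut and then joined through $c$ by patch edges created later.
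\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We have $d_H\ge\rho$, so $f^H(S)\ge f(S)$. Let $J$ be an optimal matching, forest or system of tours on $S$, so that $w(J)=f(S)\le2\MST(L)$. Take $K$ from Lemma~\ref{lem:reroute}. Call an edge of $J$ \emph{good} if it satisfies the distance bound of that lemma. Let $T$ be the set of locations of odd degree in the other edges of $J$. Each of those edges has both ends in one component of $K$, so $K$ contains a $T$-join.

For matching, take shortest paths for the good edges together with this join. For trees, keep the good edges, and connect the points of $S$ in each component of $K$ by a tree; these trees have total $d_H$-cost at most $2w(K)$. For cycles, take shortest paths for the good edges, the join, and two copies of $K$. In this multigraph all degrees are even and $S$ meets at most $t$ components, so we can shortcut Euler tours of those components.

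In all three cases,
\[ f^H(S)\le(1+50\eta)w(J)+3w(K)\le f(S)+1252\eta\MST(L)\le f(S)+\eps\MST(L).\qedhere \]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:spanner}}\label{sec:spanner}

The \emph{greedy $(1+\gamma)$-spanner} scans the pairs by nondecreasing distance. It adds a pair as an edge unless the current graph already joins the pair by a path of at most $1+\gamma$ times its distance.

\begin{theorem}[Borradaile, Le and Wulff-Nilsen~\cite{BLW19}]\label{thm:blw}
In a metric of doubling dimension $d$, the greedy $(1+\gamma)$-spanner weighs at most $\gamma^{-O(d)}$ times the minimum spanning tree.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:spanner}]
Let $P$ be $q$-sparse, let $\gamma=\eta/8$, and let $G$ be the greedy $(1+\gamma)$-spanner of $P$.

\emph{The graph $G$ is light on every subset.} We adapt an argument of Filtser and Solomon~\cite{FS16}. Let $e=uv$ be an edge of $G$ of length $\ell$. Then $G-e$ has no $u$--$v$ path of length at most $(1+\gamma)\ell$. Otherwise this path and $e$ form a cycle, whose last added edge has some length $\ell'\ge\ell$. The rest of the cycle has length at most $(2+\gamma)\ell-\ell'\le(1+\gamma)\ell'$, so that edge would have been rejected.

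Now let $Q\subseteq P$. The metric $(Q,d_G)$ has doubling dimension at most $4d$ by the packing bound. Its greedy $(1+\gamma)$-spanner contains every edge $e=uv$ of $G[Q]$. If not, $u$ and $v$ are joined by a path of other pairs, each of $d_G$-length at most $\ell$, with total length at most $(1+\gamma)\ell$. A shortest path in $G$ for one of these pairs is too short to contain $e$ and another edge, so it avoids $e$. This contradicts the previous paragraph. Theorem~\ref{thm:blw} now gives
\begin{equation}\label{eq:local}
w(G[Q])=O_\eta(\MST(Q))=O_{q,\eta}(\diam(Q)).
\end{equation}

\emph{Moving long edges to net points.} As in~\cite{BGK16}, replace each edge $uv$ of $G$, of length $\ell$, by $u'v'$, where $u'$ and $v'$ are the points of $\net_{\gamma\ell}(P)$ nearest to $u$ and $v$. Call the result $G'$. The length of the edge changes by at most $2\gamma\ell$.

We show by induction on $\rho(x,y)$ that $d_{G'}(x,y)\le(1+8\gamma)\rho(x,y)$. Consider an edge $uv$ of length $\ell$ on a shortest $x$--$y$ path in $G$. We have $\rho(u,u')\le\gamma\ell<\rho(x,y)$, so $d_{G'}(u,u')\le2\gamma\ell$, and likewise for $v$. Thus $d_{G'}(u,v)\le(1+6\gamma)\ell$. Summing along the path gives stretch at most $(1+\gamma)(1+6\gamma)\le1+8\gamma$.

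\emph{Separators.} Let $\alpha=16^{-d}/2$. We claim that for every $W\subseteq P$, one can delete $O_{q,\eta}(1)$ vertices of $G'$ so that each component has at most $(1-\alpha)|W|$ points of $W$. Let $B(x,r)$ be a smallest ball of $P$ containing at least $\alpha|W|$ points of $W$. If $r=0$, then $|W|\le1/\alpha$ and we delete $W$. Otherwise $B(x,2r)$ is covered by $16^d$ balls of radius $r/2$, so it contains at most $|W|/2$ points of $W$. It therefore suffices to pick $R\in[r,2r]$ and delete the inner ends of all edges leaving $B(x,R)$.

Edges of $G'$ longer than $r$ have their ends in $\net_{\gamma r/2}(P)$, which has $O_\eta(1)$ points in $B(x,2r)$. Edges of length at most $r$ that meet $B(x,2r)$ come from edges of $G[B(x,4r)]$. By~\eqref{eq:local} their total length is $O_{q,\eta}(r)$. For uniformly random $R$, an edge of length $\ell$ leaves $B(x,R)$ with probability at most $\ell/r$. So for some $R$ only $O_{q,\eta}(1)$ of them leave it, which proves the claim.

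If some component still contains more than half of $W$, apply the claim again to the points of $W$ in that component. After $O(1/\alpha)$ rounds no such component is left. A graph in which every vertex set can be halved in this sense by deleting $s$ vertices has treewidth $O(s)$; see~\cite{Ree92}.
\end{proof}

\section{The Scheme for Matching, Trees and Cycles}

In this section $f$ is one of $\MWM$, $\MST_t$ and $\TSP_t$, and we prove Theorem~\ref{thm:main}.

\subsection{Technical Overview}

The error in Theorem~\ref{thm:structure} is proportional to a spanning tree of all candidate points, which may weigh far more than $\OPT$. So we first round the points to a net slightly finer than the GMM solution. We then divide the net into clusters whose spanning trees weigh $O_\eps(\OPT)$ in total, and replace each cluster by its graph of constant treewidth.

On these graphs the max--min problem can be solved exactly. A partial selection affects the rest of the graph only through a table of costs, with one entry for each way of meeting a separator. We use the entire table as the state of a dynamic program. This is why the treewidth has to be constant: the table then has a constant number of entries, so there are only polynomially many tables.

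\subsection{Algorithm Description and Analysis}

We first normalize the instance, allowing an extra group $X_0$ all of whose points must be selected.

For trees and cycles, we try all of the at most $n^{mt}$ selections from the groups with $k_g\le t$, put the selected points in $X_0$, and discard these groups. So we may assume that $k_g>t$ for all $g\ge1$.

For matching, suppose that $k_g>|X_g|/2$. As in~\cite{AAAT26}, we choose the omitted points instead. We add a copy of $X_g$ to $X_0$ and change the quota of $X_g$ to $|X_g|-k_g$. A selected point now cancels its copy, so the instance is equivalent. After discarding groups with quota zero, we may assume that $1\le k_g\le|X_g|/2$ for all $g\ge1$.

From now on $X$, $n$ and $\OPT$ refer to a normalized instance. The algorithm rests on two lemmas, proved in the next two subsections. Given a partition of the locations into \emph{clusters}, let $f^\circ$ be the cost $f$ when edges between different clusters are forbidden.

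\begin{lemma}\label{lem:light}
In polynomial time we can find a set $L$ of locations, a map $\pi:X\to L$, and a partition of $L$ into clusters $L_i$, such that $\sum_i\MST(L_i)=O_\eps(\OPT)$ and
\[ |f^\circ(\pi S)-f(S)|=O(\eps)\OPT \]
for every feasible $S$. Here $\pi S$ is the image of $S$ as a multiset.
\end{lemma}

\begin{lemma}\label{lem:dp}
Let $H$ be a connected graph of constant treewidth with positive integer edge lengths, and let $\pi$ map $X$ to the vertices of $H$. A feasible $S$ maximizing $f^H(\pi S)$, and its value, can be found in time polynomial in $n+w(H)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:light}, and let $W=\sum_i\MST(L_i)\le C\cdot\OPT$, where $C\ge1$ is the constant from that lemma. If $W=0$, then $\OPT=0$ and any feasible set will do. Otherwise apply Theorem~\ref{thm:structure} to each cluster with accuracy $\eps'=\eps/C$, and let $H$ be the disjoint union of the resulting graphs. The theorem holds for every number of trees or cycles in a cluster, so every feasible $S$ satisfies
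\[ f^\circ(\pi S)\le f^H(\pi S)\le f^\circ(\pi S)+\eps'W. \]

Round each edge length up to a multiple of $\eps'W/n^2$, and take this as the unit of length. A matching, forest or system of tours consists of at most $n$ paths with fewer than $n$ edges each, so costs change by at most $\eps'W$. All lengths are now polynomially bounded integers. Every feasible set has cost at most $2w(H)$. We can therefore connect the components of $H$ by bridges of length $2w(H)+1$ without changing the cost of any feasible set. The treewidth stays constant.

Up to the change of unit, $f^H(\pi S)$ is within $O(\eps)\OPT$ of $f(S)$ for every feasible $S$. So Lemma~\ref{lem:dp} returns a set of value $(1-O(\eps))\OPT$, along with an estimate of that value accurate to $O(\eps)\OPT$. Among the normalized instances, we output the solution with the largest estimate.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:light}}

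For matching we use prize-collecting clustering, in the following form (see also~\cite{FKM15}).

\begin{theorem}[Bateni, Hajiaghayi and Marx~\cite{BHM11}]\label{thm:pc}
Given a graph with nonnegative edge lengths and nonnegative vertex potentials $\phi$, one can find in polynomial time a subgraph $Z$ with $w(Z)\le2\sum_v\phi(v)$ and the following property. For every subgraph $J$ there is a vertex set $Q$ with $\sum_{v\in Q}\phi(v)\le w(J)$, such that any two vertices outside $Q$ that are connected in $J$ are connected in $Z$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
Run GMM on each group $X_g$ with $g\ge1$. Let $S_0$ be the feasible set consisting of $X_0$ and the first $k_g$ points of each group. Let $Y_g$ be the first $k_g$ points in the case of trees and cycles, and the first $2k_g$ points in the case of matching. Let $r_g$ be the covering radius of $Y_g$ in $X_g$. We claim that
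\begin{equation}\label{eq:kr}
k_gr_g=O(\OPT).
\end{equation}
For trees and cycles, $\OPT\ge\MST_t(S_0)\ge\frac12\MST_t(Y_g)\ge\frac12(k_g-t)r_g$, and $k_g>t$.

For matching, every even set $T\subseteq Y_g$ is the symmetric difference of two feasible sets. To see this, split $T$ into halves and complete both halves with the same points outside $T$, which is possible because $|X_g|\ge2k_g$. So $\MWM(T)\le2\OPT$, and Proposition~\ref{prop:parity} gives $\MST(Y_g)\le8\OPT$. As $\MST(Y_g)\ge(2k_g-1)r_g$, the claim follows.

\emph{Rounding.} Continue GMM from $Y_g$ until the covering radius is at most $\eps^2r_g$, and call the result $Y'_g$. By the packing bound, $|Y'_g|=O_\eps(k_g)$. Let $\pi$ fix $X_0$ and send each point of $X_g$ to its nearest point in $Y'_g$. Let $L$ be the set of locations of $X_0\cup\bigcup_gY'_g$. By~\eqref{eq:kr}, $\pi$ moves a feasible set $S$ through a total distance $O(\eps^2)\OPT$. Applying Proposition~\ref{prop:move} in both directions gives $|f(\pi S)-f(S)|=O(\eps)\OPT$.

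Next we build a graph $F$ on $L$. Join each point of $Y'_g$ to its nearest point in $Y_g$. For trees and cycles, add an optimal forest for $\MST_t(S_0)$. For matching, add an optimal matching of $S_0$ and a minimum spanning tree of each $Y_g$. In both cases $w(F)=O_\eps(\OPT)$.

\emph{Clusters for trees and cycles.} The graph $F$ has at most $t$ components, so $f(\pi S)\le2w(F)$ for all $S$. Start with these components as clusters, and merge two clusters as long as some two are within distance $2w(F)$. Then $\sum_i\MST(L_i)\le2t\,w(F)$. No optimal structure uses an edge between the final clusters, so $f^\circ(\pi S)=f(\pi S)$.

\emph{Clusters for matching.} Each component of $F$ contains an even number of points of $S_0$, and each $Y'_g$ lies in one component. Hence, for every feasible $S$, each component contains an even number of points of $\pi S$. In the complete graph on $L$, contract each component $F_a$ of $F$ to a vertex of potential $w(F_a)/\eps$, and take $Z$ from Theorem~\ref{thm:pc}. The clusters are the components of $F\cup Z$. Their spanning trees weigh at most $(1+2/\eps)w(F)$ in total.

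Fix a feasible $S$. Let $T$ be the set of locations of odd multiplicity in $\pi S$, and let $J$ be an optimal matching of $T$. Theorem~\ref{thm:pc} gives a set $Q$ of components of $F$ of total weight at most $\eps\,w(J)$. Let $T_Q$ be the part of $T$ in these components. They contain a $T_Q$-join $J_Q$, so $T_Q$ can be matched within clusters at cost at most $\eps\,w(J)$.

The multigraph $J+J_Q$ is a $(T\setminus T_Q)$-join, so it contains edge-disjoint paths pairing up $T\setminus T_Q$. The ends of each path lie in components outside $Q$ that are connected by $J$ after contraction. They therefore lie in the same cluster. Shortcutting the paths shows that $f(\pi S)\le f^\circ(\pi S)\le(1+2\eps)f(\pi S)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dp}}

\begin{proof}
Call the edges of $H$ and the points of $X$ \emph{items}, where a point $x$ is incident to the vertex $\pi(x)$. We omit $\pi$ from the notation. Compute a tree decomposition of constant width~\cite{Bod96}, attach each item to a bag containing its vertices, and duplicate bags to make the tree binary. This gives a rooted binary tree whose leaves are the items. For a node $\nu$, let $X_\nu$ be the set of points below $\nu$. Let $H_\nu$ consist of the edges below $\nu$ and all vertices incident to items below $\nu$. The set $Z_\nu$ of vertices incident both to an item below $\nu$ and to an item not below $\nu$ lies in a bag, so it has constant size.

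Call a family of subsets of $X_\nu$ \emph{representative} if it has the following property. Whenever $A\subseteq X_\nu$, $B\subseteq X\setminus X_\nu$ and $A\cup B$ is feasible, some member $A'$ of the family makes $A'\cup B$ feasible with $f^H(A'\cup B)=f^H(A\cup B)$. At a leaf we take all subsets. At an inner node, the unions of one set from each child's family form a representative family, because we can replace the two parts one after the other. A representative family at the root contains an optimal solution.

It remains to keep the families small. We define a \emph{signature} of $A$ that is computable in polynomial time and has polynomially many possible values, and we keep one set for each value. The signature always includes the numbers $|A\cap X_g|$, so feasibility is preserved. Fix $\nu$ and write $Z=Z_\nu$.

\emph{Matching.} For each $T\subseteq Z$, record the least weight of an edge set of $H_\nu$ in which the degree of $v$ plus the number of points of $A$ at $v$ is odd exactly for $v\in T$. Each entry is $\infty$ or an integer at most $w(H)$. The value $f^H(A\cup B)$ is the minimum, over $T$, of this entry plus the corresponding entry for $B$ in the rest of the graph. So it depends on $A$ only through the signature.

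\emph{Cycles.} The value $f^H(S)$ is the least weight of a multigraph on the vertices of $H$ that uses each edge at most twice, has even degrees, and has at most $t$ components meeting $S$. An isolated vertex counts as a component. The \emph{type} of a multigraph in $H_\nu$ with even degrees outside $Z$ consists of:
\begin{itemize}
\item its degree parities on $Z$;
\item the partition of $Z$ by components, and which of these components meet $A$;
\item the number, at most $t$, of components that meet $A$ and avoid $Z$.
\end{itemize}
There are constantly many types. For each, record the least weight of a multigraph of that type. Whether two multigraphs on the two sides of $Z$ combine into a valid one depends only on their types. So again $f^H(A\cup B)$ depends on $A$ only through the signature. For the same reason, the tables for matching and cycles can be computed bottom-up for any given $A$.

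\emph{Trees.} Here paths that share an edge must each pay for it, so we argue differently. View the edges of $H$ as intervals, and let $O_r(S)$ be the set of all points of these intervals and all vertices within distance $r/2$ of $S$. Balls are connected, and two balls of radius $r/2$ meet exactly when their centers are within distance $r$. So $O_r(S)$ has $c_r(S)$ components, with $c_r$ taken in the metric $d_H$. By~\eqref{eq:kruskal},
\[ f^H(S)=\sum_{r=0}^{w(H)}(c_r(S)-t)_+. \]

For a vector $h\in\{0,\dots,w(H)\}^Z$, let
\[ O_r(A,h)=\Bigl\{p\in H_\nu:\ \min\bigl\{d_{H_\nu}(p,A),\ \min_{z\in Z}\bigl(d_{H_\nu}(p,z)+h_z\bigr)\bigr\}\le r/2\Bigr\}. \]
Let $a_r$ be the number of its components that avoid $Z$. Each of these contains a point of $A$, so $a_r$ is nonincreasing in $r$. The \emph{$h$-signature} of $A$ records, for integers $0\le r\le w(H)$:
\begin{itemize}
\item the distances $d_H(z,A)$ for $z\in Z$;
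\item for all $z,z'\in Z$, possibly equal, the first $r$ (if any) at which they lie in a common component of $O_r(A,h)$;
\item the sum $\sum_r(a_r-t)_+$, and the function $r\mapsto\min\{a_r,t\}$, which is described by $t$ thresholds.
\end{itemize}
These are constantly many numbers, each infinite or a polynomially bounded integer, and they can be computed with shortest paths. We keep one set for every $h$ and every value of the $h$-signature.

Given $A$ and $B$, let $h_z=d_H(z,A\cup B)$, and let $A'$ have the same $h$-signature as $A$. By the first item, $h_z=d_H(z,A'\cup B)$ as well. A path can pass between the two sides only through $Z$. Hence $O_r(A\cup B)\cap H_\nu=O_r(A,h)$, the same holds for $A'$, and the part of either set on the other side depends only on $B$ and $h$. By the second item, we can therefore write
\[ c_r(A\cup B)=a_r+b_r,\qquad c_r(A'\cup B)=a'_r+b_r, \]
with the same number $b_r\ge0$ of components that meet $Z$ or lie on the other side. Finally,
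\[ (a_r+b_r-t)_+=(a_r-t)_++(\min\{a_r,t\}+b_r-t)_+, \]
so the third item gives $f^H(A\cup B)=f^H(A'\cup B)$.

At the root $Z$ is empty, and in all three cases the signature determines the value.
\end{proof}

\section{The Scheme for Remote-Pseudoforest}

The pseudoforest optimum can be much smaller than the spanning tree of the GMM solution, so the additive error of Theorem~\ref{thm:structure} is too large here. On the other hand, the objective is local. We use a hierarchical partition in the style of Talwar~\cite{Tal04} and give up the contributions that it cuts badly, as in~\cite{EJS05,CFS21}.

\subsection{Algorithm}

Let $N_j=\net_{2^j}(X)$ for $j\in\mathbb Z$, and fix $\theta\in[1,2]$. The \emph{level-$j$ label} of $x$ is the first $y\in N_j$ with $\rho(x,y)\le\theta2^j$. A \emph{level-$j$ cell} is a maximal set of points whose labels agree at all levels $j'\ge j$. The cells are nested. A level-$j$ cell has diameter at most $4\cdot2^j$, and by the packing bound it has $O(1)$ children.

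Let $b=\lceil\log_2(1/\eps)\rceil$, and let $\rho_{\min}$ be the least positive distance; if there is none, the problem is trivial. Let $i$ range from $\lfloor\log_2(\eps\rho_{\min})\rfloor$ to $\lceil\log_2\diam(X)\rceil$. For $r\in(2^{i-1},2^i]$, let $n_r(S)$ be the number of level-$(i-b)$ cells $K$ such that:
\begin{enumerate}
\item[(a)] all points within distance $2^i$ of $K$ lie in the level-$(i+b)$ cell containing $K$;
\item[(b)] $|K\cap S|=1$;
\item[(c)] no other level-$(i-b)$ cell within distance $r$ of $K$ meets $S$.
\end{enumerate}
Let $g_\theta(S)$ be the integral of $n_r(S)$ over all these $r$.

We maximize $g_\theta$ over feasible sets exactly. By (a), $g_\theta$ is a sum of one term for each cell $C$. This term depends only on the numbers $\min\{2,|K\cap S|\}$ for the $O_\eps(1)$ cells $K$ that lie $2b$ levels below $C$. Let the state of $C$ consist of these numbers and the counts $|S\cap C\cap X_g|$. The states of its children determine the state of $C$. So we can compute bottom-up, for each state, the largest total of the terms of $C$ and its descendants. We start at a level below all terms at which every cell is a single location, where the counts determine the state.

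The cells change only when $\theta$ passes one of the polynomially many values $\rho(x,y)/2^j$ in $[1,2]$. We solve the problem for every resulting partition, and return the solution with the largest value of $\PF$.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:pf}]
For $x\in S$, write $\lambda(x)=\rho(x,S\setminus\{x\})$. If (b) and (c) hold, the point $x\in K\cap S$ has $\lambda(x)>r$. Hence $g_\theta(S)\le\PF(S)$ for all $S$ and $\theta$.

Now let $S$ be optimal and let $\theta$ be uniform in $[1,2]$. Fix $x\in S$ and $r$ with $\eps\rho_{\min}<r<\lambda(x)/(1+16\eps)$. Let $r\in(2^{i-1},2^i]$, and let $K$ be the level-$(i-b)$ cell of $x$. Cells at this level have diameter at most $8\eps r$, so (b) and (c) hold.

If (a) fails, then two points of $B(x,2^{i+1})$ have different labels at some level $j\ge i+b$. This requires $|\rho(x,y)-\theta2^j|\le2^{i+1}$ for one of the $O(1)$ points $y\in N_j\cap B(x,3\cdot2^j)$. So (a) fails with probability at most $\sum_{j\ge i+b}O(2^{i-j})=O(\eps)$.

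Each $\lambda(x)$ is zero or at least $\rho_{\min}$. Integrating over $r$ and summing over $x$ therefore gives $\mathbb E[g_\theta(S)]\ge(1-O(\eps))\OPT$. For some $\theta$, the maximizer of $g_\theta$ has at least this pseudoforest cost.
\end{proof}

\section{Composable Coresets}

\begin{proof}[Proof of Corollary~\ref{cor:coreset}]
For trees and cycles we may assume $k>t$, since otherwise every set has value zero. A part with at most $k$ points is kept whole. In a larger part, let $Y$ be the first $k$ points of GMM and let $r$ be their covering radius. The set $Y$ is feasible and its points are at least $r$ apart, so $kr=O(\OPT)$ for each of our measures. Continue GMM until the covering radius is at most $\eps^2r$, which takes $O_\eps(k)$ steps. Assign each point to its nearest center. Keep $Y$, and keep $k$ of the points assigned to each center, or all of them if there are fewer.

An optimal solution can be mapped injectively to kept points, sending each point to one with the same center. Each point moves by $O(\eps^2\OPT/k)$. This changes $\PF$ by $O(\eps^2)\OPT$. By Proposition~\ref{prop:move}, it changes the other measures by $O(\eps)\OPT$. Now apply Theorem~\ref{thm:main} or Theorem~\ref{thm:pf} to the kept points.
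\end{proof}

\appendix
\section{Remote-Edge in the Plane}\label{app:edge}

The usual reduction to independent set in unit disk graphs~\cite{CCJ90} leaves a gap. Independent set is NP-hard on planar graphs $G$ of maximum degree three. Take an orthogonal grid drawing of $G$ of polynomial size, scale it by $10$, and place a point at each lattice point of the drawing. On each edge, choose a straight stretch of length $3$ away from bends and ends, and replace its two inner points by three evenly spaced ones.

Consecutive points are now within distance $1$, and all other pairs are at distance at least $\sqrt2$. Each edge is subdivided by an even number of points, say $2s$ in total. So there are $a+s$ points at pairwise distances greater than $1$ if and only if $G$ has an independent set of size $a$. It is therefore NP-hard to approximate remote-edge in the plane within any factor below $\sqrt2$.

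\end{document}
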